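\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{{\rm S}^{d-1}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\y}{\langle y\rangle}
\newcommand{\A}{{\mathcal A}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Spatial asymptotic expansions in the Euler equation:\\ a short Eulerian proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McOwen and Topalov proved that the incompressible Euler equation on $\R^d$ is locally well-posed in
spaces of vector fields that have an expansion at infinity in powers of $1/|x|$ and $\log|x|$.
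We give a short, self-contained proof of their theorem. It splits the equation into an ordinary
differential equation for the expansion and a transport equation for the remainder. The proof uses no
groups of diffeomorphisms, treats all dimensions alike, and lowers the required regularity from
$m>3+d/p$ to $m>1+d/p$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:introduction}
The velocity $u(t,x)$ and the pressure ${\rm p}(t,x)$ of an ideal fluid filling $\R^d$, $d\ge 2$, obey the Euler equation
\begin{equation}\label{eq:euler}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u=-\nabla{\rm p},\quad \Div u=0,\\
u|_{t=0}=u_0.
\end{array}
\right.
\end{equation}
Local well-posedness in the Sobolev space $H^m$, $m>1+d/2$, is classical \cite{Kato}. That theory excludes
flows which do not vanish at infinity, and it says little about the far field, which is non-trivial even for rapidly
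decaying data \cite{DS}. McOwen and Topalov \cite{MT17} showed that the Euler flow preserves expansions
\begin{equation}\label{eq:expansion}
u(x)=\sum_{0\le j\le k\le N}a_k^j(\theta)\,\frac{(\log r)^j}{r^k}+o\Big(\frac1{r^N}\Big),
\qquad r=|x|\to\infty,\quad\theta=\frac{x}{|x|},
\end{equation}
of every order $N\ge0$. They work in a Banach space $\A^{m,p}_{N;0}\subseteq H^{m,p}_{loc}$ of such vector fields,
whose definition we recall in Section \ref{sec:spaces}. The purpose of this paper is to give a simpler proof
of their theorem.

\medskip

By a {\em solution} of \eqref{eq:euler} on $[0,T]$ we mean a curve of divergence free vector fields
\begin{equation}\label{eq:class}
u\in C^0\big([0,T],\A^{m,p}_{N;0}\big)\cap C^1\big([0,T],\A^{m-1,p}_{N;0}\big)
\end{equation}
that satisfies \eqref{eq:euler} with a pressure ${\rm p}\in C^0\big([0,T],{\mathcal S}'(\R^d)\big)$ such that,
for each $t$, $\nabla{\rm p}(t,x)\to0$ as $|x|\to\infty$.

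\begin{Th}\label{th:main}
Let $d\ge2$ and $1<p<\infty$, and let $N\ge0$ and $m>1+\frac dp$ be integers. For every $\rho>0$ there is $T>0$
with the following property. Each divergence free $u_0\in\A^{m,p}_{N;0}$ of norm less than $\rho$ is the initial value
of exactly one solution $u$ of \eqref{eq:euler} on $[0,T]$, and $u_0\mapsto u$ is continuous from this set of data
into the space \eqref{eq:class}.
\end{Th}

\noindent For $m>3+\frac dp$ this is the main theorem of \cite{MT17} (Theorem 1.1 there).

\begin{Rem}
Uniqueness needs a condition on the pressure, since $u=tc$, ${\rm p}=-c\cdot x$ satisfy \eqref{eq:euler} with $u_0=0$
for every $c\in\R^d$. The condition $\nabla{\rm p}\to0$ is implicit in the formula for $\nabla{\rm p}$ in
\cite[Section 4]{MT17}, and it is stated explicitly in \cite{MT22}.
\end{Rem}

\noindent{\em Idea of the proof.}
Write $u=\bar u+\tilde u$, where $\bar u$ is the sum in \eqref{eq:expansion}, cut off near the origin, and $\tilde u$ is
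the remainder. With $\Gamma=\nabla\Delta^{-1}$, and $\dd u$ the Jacobian matrix, the Euler equation becomes
\begin{equation}\label{eq:split}
u_t+u\cdot\nabla\tilde u=B(u,u),\qquad B(u,v):=\Gamma\tr(\dd u\,\dd v)-u\cdot\nabla\bar v.
\end{equation}
The point is that $B$ is {\em bounded} on $\A^{m,p}_{N;0}$. Differentiating a term of $\bar v$ costs one derivative of
its coefficient, but it also moves the term to the next order, where the space asks for one derivative less.
The only loss of derivatives is in $u\cdot\nabla\tilde u$, and this is a pure remainder. So $\bar u$ is found by
integrating in time, $\tilde u$ solves a transport equation in a weighted Sobolev space, and one Picard iteration
solves both. No expansion is ever composed with a diffeomorphism.

\medskip

\noindent{\em Conserved quantities.}
The argument also shows where the highest powers of $\log r$ come from. This recovers the conservation laws of
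\cite[Proposition 1.1]{MT17} in the following form.

\begin{Prop}\label{prop:integrals}
Let $a_k^j(t)$ be the coefficients of a solution. Then $a_k^k(t)-a_k^k(0)$ vanishes if $k\le d-2$, and its components are
spherical harmonics of degree $k+2-d$ if $k\ge d-1$.
\end{Prop}

\noindent{\em Related work.}
The proof in \cite{MT17} follows the Lagrangian method of Ebin and Marsden \cite{EM}, which Cantor \cite{Cantor} had
adapted to weighted spaces. It rests on the theory of composition and inversion of asymptotic diffeomorphisms developed
in the separate paper \cite{MT16}. It further needs flows in that group, an enlarged domain for the Laplacian that is
invariant under composition (with a special construction for $d=2$), and the analyticity of the conjugated operators.
None of these steps occurs here. In return, we do not obtain the results of \cite{MT17} on the group and its
exponential map.

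Groups of diffeomorphisms are also used by Sultan and Topalov \cite{ST}, who obtain global solutions for $d=2$ in a class
without logarithms, and in \cite{MT22}. The latter paper reaches $m>1+d/p$ in weighted spaces in which no expansion
appears, and relies on \cite{MT17} for its results on expansions. The Navier--Stokes equation is solved in
$\A^{m,p}_{N;0}$ without diffeomorphisms in \cite{MT24}, by means of the heat semigroup, which requires positive
viscosity. We know of no earlier proof of Theorem \ref{th:main} that avoids the asymptotic groups.

Several of our tools are borrowed. The pressure is eliminated as in \cite{BB,MT17}. Splitting a single far field
term off the velocity is familiar in two dimensions \cite[Chapter 3]{MB}. Lemma \ref{lem:remainder} is a first order
version of results in \cite{McOwen,MT16}, and we prove it by McOwen's device of subtracting a Taylor polynomial from the
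kernel. Detecting the terms $r^{-k}(\log r)^j$ by powers of $r\partial_r+k$ is standard in analysis on cones
\cite{Melrose}, and the rescaling in the Appendix is that of \cite{Bartnik}. Iterating in two norms and exploiting the
strong convergence of linear propagators is Kato's method \cite{Kato}. We phrase it through a sequential analogue of the
measure of non-compactness in Darbo's theorem \cite{Darbo}. All statements that we need from these works are proved
below; we quote only textbook facts.

\medskip

\noindent{\em Organization of the paper.}
Section \ref{sec:spaces} defines the spaces. Sections \ref{sec:gamma} and \ref{sec:transport} contain the linear theory
of $\Gamma$ and of the transport equation. In Section \ref{sec:nonlinear} we estimate $B$ and justify \eqref{eq:split}.
The proofs are completed in Section \ref{sec:proof}. Appendix \ref{sec:appendix} derives the properties of weighted
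Sobolev spaces that are used throughout.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic spaces}\label{sec:spaces}
Fix $d,p,N,m$ as in Theorem \ref{th:main}; note that $m\ge2$. From now on $H^s$ stands for the $L^p$-Sobolev space
$H^{s,p}$, and we use the same symbols for spaces of scalar, vector and matrix valued functions.
Put $\x:=\sqrt{1+|x|^2}$. For an integer $s\ge0$ and $\delta\in\R$, let $V^s_\delta$ be the space of all
$f\in H^s_{loc}(\R^d)$ with finite norm
\[
\|f\|_{s,\delta}:=\sum_{|\alpha|\le s}\big\|\x^{\delta+|\alpha|-d/p}\,\partial^\alpha f\big\|_{L^p}.
\]
This is the space $W^{s,p}_{\delta-d/p}$ of \cite{MT17}, indexed so that $\delta$ is the rate of decay.

Fix $\nu\in(N,N+1)$; in the notation of \cite{MT17}, $\nu=\gamma_N+d/p$. Let $\chi(r)$ be smooth, equal to $0$ for
$r\le1$ and to $1$ for $r\ge2$, and put
\[
e_k^j:=\chi(r)\,r^{-k}(\log r)^j.
\]
Let $E$ be the space of {\em expansions}
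\[
\bar u=\sum_{0\le j\le k\le N}a_k^j(\theta)\,e_k^j,\qquad a_k^j\in H^{m+1+N-k}(\s),
\]
normed by the sum of the norms of the coefficients. For $s\in\{m-1,m\}$ define the Banach space
\[
X^s:=E\oplus V^s_\nu,\qquad u=\bar u+\tilde u,\qquad \|u\|_s:=\|\bar u\|_E+\|\tilde u\|_{s,\nu}.
\]
The sum is direct, because $\tilde u=O(r^{-\nu})$ by Lemma \ref{lem:weighted}$(b)$. By definition
$\A^{m,p}_{N;0}:=X^m$. The space $\A^{m-1,p}_{N;0}$ is obtained by replacing $m$ by $m-1$ everywhere, including in $E$,
so $X^{m-1}$ embeds continuously in it. Lemma \ref{lem:weighted}$(e)$ gives the bounded inclusions
\begin{equation}\label{eq:inclusions}
E\subseteq V^{m+1}_\delta,\qquad X^s\subseteq V^s_\delta\qquad\text{for every }\delta<0.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The operator $\nabla\Delta^{-1}$ in asymptotic spaces}\label{sec:gamma}
Let $K(x):=x/(|\s|\,|x|^d)$ be the gradient of the fundamental solution of $\Delta$, and put $\Gamma g:=K*g$.
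For $g\in C_c^\infty$ we have
\begin{equation}\label{eq:divcurl}
\Div\Gamma g=g,\qquad\curl\Gamma g=0,
\end{equation}
where $\curl f:=\dd f-(\dd f)^T$. We first apply $\Gamma$ to a remainder, and then to one term of an expansion.

\begin{Lem}\label{lem:remainder}
Let $s\ge1$ and $n\ge0$ be integers, $n<\delta<n+1$, and $g\in V^{s-1}_{\delta+1}$. Then $K*g$ converges absolutely almost
everywhere, \eqref{eq:divcurl} holds, and there are constants $c_\alpha$ such that
\[
\Gamma g=\chi\sum_{|\alpha|\le n+1-d}c_\alpha\,\partial^\alpha K+f,\qquad
\sum_\alpha|c_\alpha|+\|f\|_{s,\delta}\le C\|g\|_{s-1,\delta+1}.
\]
\end{Lem}

\begin{proof}
Put $q:=n+1-d$; the sum is empty if $q<0$. Let $\dd\mu:=\x^{-d}\dd x$, so that
$\|f\|_{0,\delta}=\|\x^\delta f\|_{L^p(\mu)}$. The shells $\{R\le\x\le2R\}$ have uniformly bounded $\mu$-measure.
For $|\alpha|\le q$ set $c_\alpha:=\frac1{\alpha!}\int(-y)^\alpha g(y)\,\dd y$. By H\"older's inequality,
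$|c_\alpha|\le\int\y^{n+1}|g|\,\dd\mu\le C\|g\|_{0,\delta+1}$. Then $f(x)=\int L(x,y)g(y)\,\dd y$, where
\[
L(x,y):=K(x-y)-\chi(|x|)\sum_{|\alpha|\le q}\partial^\alpha K(x)\,\frac{(-y)^\alpha}{\alpha!}.
\]
With $\eta:=\y/\x$ we have
\[
|L(x,y)|\le C
\begin{cases}
\x^{1-d}\,\eta^{q+1},&\eta\le1/4,\\
|x-y|^{1-d},&1/4<\eta<4,\\
\x^{1-d}\,\eta^{q},&\eta\ge4.
\end{cases}
\]
In the first case $|x|\ge2$ and $|y|\le|x|/2$, and the bound follows from Taylor's formula (it is trivial if $q<0$).
In the other two cases we estimate each term separately, using $|x-y|\le5\x$ in the second, and $|x-y|\ge|y|/2$ and
$q\ge1-d$ in the third.

With respect to $\mu$, the map $\y^{\delta+1}g\mapsto\x^\delta f$ has the kernel $\x^\delta L(x,y)\y^{d-1-\delta}$.
In the three regions this kernel is bounded by a multiple of
\[
\eta^{n+1-\delta},\qquad\x^{d-1}|x-y|^{1-d},\qquad\eta^{n-\delta},
\]
respectively. Since $n<\delta<n+1$, its $\mu$-integral in either variable is bounded uniformly in the other one.
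Schur's test gives the absolute convergence and the bound $\|f\|_{0,\delta}\le C\|g\|_{0,\delta+1}$.

If $g\in C_c^\infty$, then $f$ is smooth. Moreover, $\Div f-g$ and $\curl f$ are combinations of fixed $C_c^\infty$
functions with coefficients $c_\alpha$, because $K$ has no divergence and no curl away from $0$.
Lemma \ref{lem:weighted}$(d)$ now gives the bound on $\|f\|_{s,\delta}$. The general case follows by density.
\end{proof}

The field $\partial^\alpha K$ is smooth away from $0$ and homogeneous of degree $-k$, where $1\le k=d-1+|\alpha|\le n$.
Taking $\delta=1/2$ and $\delta=\nu$, we therefore obtain bounded operators
\begin{equation}\label{eq:gamma}
\Gamma:V^{s-1}_{3/2}\to V^s_{1/2}\quad(s\ge1),\qquad\quad\Gamma:V^{s-1}_{\nu+1}\to X^s\quad(s=m-1,\,m).
\end{equation}

\begin{Lem}\label{lem:term}
Let $0\le j<k\le N$ and $l:=m+1+N-k$. Then $a\mapsto\Gamma(a\,e_{k+1}^j)$ is a bounded operator $H^l(\s)\to X^m$.
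\end{Lem}

\begin{proof}
Let $D:=x\cdot\nabla=r\partial_r$. By homogeneity,
$(\Gamma g)(\lambda\,\cdot)=\lambda\,\Gamma\big(g(\lambda\,\cdot)\big)$. Differentiation at $\lambda=1$ gives
$D\Gamma g=\Gamma(D+1)g$ for $g\in C_c^\infty$, and hence, by \eqref{eq:gamma}, for $g\in V^1_{3/2}$.

Take $g:=a\,e_{k+1}^j$ and $z:=\Gamma g$. Since $D$ does not act on $a$, and $k+1\ge2$, all the functions $D^ig$ lie in
$V^l_{3/2}$. Thus $z\in H^l_{loc}$ and
\[
(D+k)^kz=\Gamma h,\qquad h:=(D+k+1)^kg.
\]
As $j<k$, the function $h$ vanishes for $r\ge2$. Hence $\Gamma h$ has a convergent multipole expansion
\begin{equation}\label{eq:multipole}
\Gamma h=\sum_{n\ge1}h_n(\theta)\,r^{-n}\quad(r>8),\qquad\|h_n\|_{C^i(\s)}\le C_i\,8^n\quad\text{for all }i,
\end{equation}
with $h_n=0$ for $n<d-1$. Indeed, with $\varepsilon=1/r$,
\[
|\s|\,K(x-y)=\varepsilon^{d-1}(\theta-\varepsilon y)\big(1-2\varepsilon\,\theta\cdot y+\varepsilon^2|y|^2\big)^{-d/2}.
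\]
For $|y|\le2$ this is smooth in $\theta$ and holomorphic in $|\varepsilon|\le1/8$, so Cauchy's estimates apply.

On $\{r>8\}$ the function
\begin{equation}\label{eq:z1}
z_1:=\frac{h_k(\theta)}{k!}\,\frac{(\log r)^k}{r^k}+\sum_{n\ne k}\frac{h_n(\theta)}{(k-n)^k}\,\frac1{r^n}
\end{equation}
also satisfies $(D+k)^kz_1=\Gamma h$. Therefore $D^k\big(r^k(z-z_1)\big)=0$, that is,
\begin{equation}\label{eq:z}
z=z_1+\sum_{i<k}b_i(\theta)\,\frac{(\log r)^i}{r^k},\qquad r>8.
\end{equation}
Each $b_i$ is recovered by integrating $z-z_1\in H^l_{loc}$ against a suitable test function of $r\in(9,10)$, so
$b_i\in H^l(\s)$. The terms of order at most $N$ in \eqref{eq:z1} and \eqref{eq:z}, multiplied by $\chi$, thus form an
element $\bar z$ of $E$. The difference $z-\bar z$ lies in $H^m_{loc}$, and
$\partial^\alpha(z-\bar z)=O(r^{-N-1-|\alpha|})$ for $r\ge9$. Hence $z\in X^m$. Finally, $a\mapsto z$ is continuous into
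$L^p_{loc}$ by \eqref{eq:gamma}, so it is bounded into $X^m$ by the closed graph theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The transport equation for the remainder}\label{sec:transport}
No expansions appear in this section. We abbreviate $C^0([0,T],Y)$ to $C(Y)$, and the norm of a curve always means the
supremum over $[0,T]$. The {\em oscillation} of a bounded sequence in a Banach space is
\[
\osc(y_n):=\limsup_{n,k\to\infty}\|y_n-y_k\|.
\]
It is unchanged by a shift of the index, and it vanishes exactly when the sequence converges. We give $\osc$ the
subscripts of the norm in question.

\medskip

Let $u\in C(V^m_{-1})$ be a vector field with $\|u\|_{m,-1}\le M$. By Lemma \ref{lem:weighted}$(b)$, $u$ and $\dd u$ are
continuous in $(t,x)$, and
\begin{equation}\label{eq:lipschitz}
|u(t,x)|\le CM\x,\qquad|\dd u(t,x)|\le CM.
\end{equation}
Let $\varphi_{\tau,t}(x)$ be the position at time $\tau$ of the trajectory of $u$ that passes through $x$ at time $t$.
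For $F,G\in C(L^p_{loc})$, the equation $F_t+u\cdot\nabla F=G$ holds in the sense of distributions, with $F(0)=F_0$, if
and only if
\begin{equation}\label{eq:characteristics}
F(t)=S_u(F_0,G)(t):=F_0\circ\varphi_{0,t}+\int_0^tG(\tau)\circ\varphi_{\tau,t}\,\dd\tau.
\end{equation}
This is the method of characteristics: the $C^1$ change of variables $(t,x)\mapsto(t,\varphi_{t,0}(x))$ turns the equation
into $\partial_t(F\circ\varphi_{t,0})=G\circ\varphi_{t,0}$. The Jacobians of the flow lie between $e^{-CMT}$ and $e^{CMT}$.
So if $TM$ is small enough, then
\begin{equation}\label{eq:Lp}
\|S_u\xi\|_{L^p}\le2|\xi|,\qquad\text{where }\ \xi=(F_0,G),\quad|\xi|:=\|F_0\|_{L^p}+T\|G\|_{L^p}.
\end{equation}

\begin{Prop}\label{prop:transport}
There are $\varepsilon_0,C>0$, depending only on $d,p,m,\nu$, such that the following holds whenever $TM\le\varepsilon_0$
and the vector fields $u,u_n$ have norm at most $M$ in $C(V^m_{-1})$.
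\begin{itemize}
\item[$(a)$] For $f_0\in V^m_\nu$ and $g\in C(V^m_\nu)$, the problem $f_t+u\cdot\nabla f=g$, $f(0)=f_0$, has a unique
solution $f\in C(V^m_\nu)$. For $s\in\{m-1,m\}$ it satisfies
\begin{equation}\label{eq:apriori}
\|f\|_{s,\nu}\le4\big(\|f_0\|_{s,\nu}+T\|g\|_{s,\nu}\big).
\end{equation}
\item[$(b)$] Let $f_n$, $g_n$ be bounded sequences in $C(V^m_\nu)$ with $\partial_tf_n+u_n\cdot\nabla f_n=g_n$ and
$\|f_n\|_{m,\nu}\le M'$, and let $f_n(0)$ converge in $V^m_\nu$. Then
\begin{equation}\label{eq:osc}
\osc_{s,\nu}(f_n)\le CT\big(\osc_{s,\nu}(g_n)+M'\osc_{s,-1}(u_n)\big)
\end{equation}
for $s=m-1$. If $u_n$ converges in $C(V^{m-1}_{-1})$, then \eqref{eq:osc} also holds for $s=m$.
\end{itemize}
\end{Prop}

\begin{proof}
{\em Step 1: the bound \eqref{eq:apriori}.} We assume only that $f,g\in C(V^s_\nu)$ and $f_t+u\cdot\nabla f=g$.
Put $\omega_\alpha:=\x^{\nu+|\alpha|-d/p}$ and $Jf:=(\omega_\alpha\partial^\alpha f)_{|\alpha|\le s}$. If we add the
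norms of the components, then $\|Jf\|_{L^p}=\|f\|_{s,\nu}$. By Leibniz' rule,
\begin{equation}\label{eq:Jf}
(Jf)_t+u\cdot\nabla Jf=Jg-R(u,f)
\end{equation}
in the sense of distributions, where
\[
R_\alpha(u,f):=\omega_\alpha\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\,\partial^\beta u\cdot\nabla\partial^{\alpha-\beta}f
-(u\cdot\nabla\omega_\alpha)\,\partial^\alpha f.
\]
The two factors in the sum lie in $V^{m-|\beta|}_{|\beta|-1}$ and $V^{|\beta|-1}_{\nu+|\alpha|-|\beta|+1}$. As $m-1>d/p$,
their product lies in $V^0_{\nu+|\alpha|}$ by Lemma \ref{lem:weighted}$(c)$. The last term is controlled by
\eqref{eq:lipschitz}. Hence
\begin{equation}\label{eq:R}
\|R(u,f)\|_{L^p}\le C_0\|u\|_{m,-1}\|f\|_{s,\nu}.
\end{equation}
Choose $\varepsilon_0\le1/(8C_0)$ so small that \eqref{eq:Lp} holds. Applying \eqref{eq:Lp} to \eqref{eq:Jf} and absorbing
the contribution of $R$, we obtain \eqref{eq:apriori}.

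\smallskip

{\em Step 2: proof of $(b)$.} The difference $f_n-f_k$ solves the transport equation with velocity $u_n$ and right side
$g_n-g_k-(u_n-u_k)\cdot\nabla f_k$. Since $V^{m-1}_{-1}\cdot V^{m-1}_{\nu+1}\subseteq V^{m-1}_\nu$, Step 1 gives
\eqref{eq:osc} for $s=m-1$.

Now let $s=m$, and let $u_n$ converge in $C(V^{m-1}_{-1})$, hence locally uniformly. By \eqref{eq:lipschitz} and
Gronwall's lemma, the flows converge locally uniformly. If $\xi$ is continuous and compactly supported, the functions
$S_{u_n}\xi$ therefore converge uniformly, and their supports lie in a fixed ball. By \eqref{eq:Lp} and density,
$S_{u_n}\xi$ converges in $C(L^p)$ for every fixed $\xi\in L^p\times C(L^p)$.

By \eqref{eq:Jf} we have $Jf_n=S_{u_n}\xi_n$ with $\xi_n:=\big(Jf_n(0),\,Jg_n-R(u_n,f_n)\big)$. For every $i$,
\[
\|f_n-f_k\|_{m,\nu}\le2|\xi_n-\xi_i|+\|S_{u_n}\xi_i-S_{u_k}\xi_i\|_{L^p}+2|\xi_i-\xi_k|.
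\]
Let $n,k\to\infty$ and then $i\to\infty$. Using \eqref{eq:R} and the bilinearity of $R$, we find
\begin{align*}
\osc_{m,\nu}(f_n)&\le4\osc(\xi_n)\\
&\le4T\big(\osc_{m,\nu}(g_n)+C_0M'\osc_{m,-1}(u_n)+C_0M\osc_{m,\nu}(f_n)\big).
\end{align*}
Since $4TC_0M\le1/2$, the last term can be absorbed.

\smallskip

{\em Step 3: existence and uniqueness.} Approximate $u$, $f_0$, $g$ in their respective spaces by smooth functions with
compact support in $x$, keeping the bound $M$. For such data, \eqref{eq:characteristics} gives smooth solutions with
compact support. These are bounded in $C(V^m_\nu)$ by Step 1, and they converge there by Step 2. The limit is a solution,
and it is unique by \eqref{eq:characteristics}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splitting the Euler equation}\label{sec:nonlinear}
We now show that the bilinear map $B$ in \eqref{eq:split} loses neither derivatives nor decay.

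\begin{Prop}\label{prop:B}
For $s\in\{m-1,m\}$, the map $B$ is bounded from $X^m\times X^s$ and from $X^s\times X^m$ into $X^s$.
\end{Prop}

\begin{proof}
Separating the terms that contain a remainder, we write
\begin{equation}\label{eq:B}
B(u,v)=B(\bar u,\bar v)+\Gamma\tr\big(\dd\tilde u\,\dd v+\dd\bar u\,\dd\tilde v\big)-\tilde u\cdot\nabla\bar v.
\end{equation}
By \eqref{eq:inclusions} and Lemma \ref{lem:weighted}$(c)$, the last term lies in
$V^s_\nu\cdot V^m_0\subseteq V^s_\nu$. In each product under the trace, the factors have weights $\nu+1$ and $0$; one of
them has at least $m-1>d/p$ derivatives, and the other at least $s-1$. These products lie in $V^{s-1}_{\nu+1}$, which
$\Gamma$ maps into $X^s$ by \eqref{eq:gamma}.

It remains to show that $B:E\times E\to X^m$ is bounded. Take two scalar terms $\phi=a\,e_k^j$ and
$\psi=a'e_{k'}^{j'}$ of $E$, and put $n:=k+k'+1$. For $r\ge2$,
\[
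\nabla\phi=r^{-k-1}\big((\nabla_{\rm S}\,a-k\,a\,\theta)(\log r)^j+j\,a\,\theta\,(\log r)^{j-1}\big),
\]
where $\nabla_{\rm S}$ is the gradient on the sphere, and similarly for $\psi$. Since $j+j'<n$, any first order partial
derivatives $\partial,\partial'$ satisfy
\begin{equation}\label{eq:products}
\phi\,\partial\psi=\sum_{i<n}b_i\,e_n^i+f,\qquad\partial'\phi\,\partial\psi=\sum_{i<n}b'_i\,e_{n+1}^i+f'.
\end{equation}
Here $f,f'\in H^m$ are supported in $\{1\le r\le2\}$, and $b_i,b_i'$ lie in the algebra
$H^{m+N-\max\{k,k'\}}(\s)$. All of them are bounded bilinear functions of $(a,a')$. We have $f\in X^m$, and
$\Gamma f'\in X^m$ by \eqref{eq:gamma}. For the sums there are two cases.

If $n\le N$, then $m+N-\max\{k,k'\}\ge m+1+N-n$. Thus $b_ie_n^i\in E$, and $\Gamma(b_i'e_{n+1}^i)\in X^m$ by
Lemma \ref{lem:term}.

If $n>N$, then $n>\nu$. As $b_i,b_i'\in H^m(\s)$, Lemma \ref{lem:weighted}$(e)$ gives $b_ie_n^i\in V^m_\nu$ and
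$b_i'e_{n+1}^i\in V^m_{\nu+1}$, and \eqref{eq:gamma} applies again.
\end{proof}

Since $V^m_{-1}\cdot V^{m-1}_{\nu+1}\subseteq V^{m-1}_\nu$, the term $u\cdot\nabla\tilde u$ lies in $V^{m-1}_\nu$, and the
quadratic map
\begin{equation}\label{eq:field}
u\mapsto B(u,u)-u\cdot\nabla\tilde u,\qquad X^m\to X^{m-1}\subseteq\A^{m-1,p}_{N;0},
\end{equation}
is continuous. So every distributional solution $u\in C(X^m)$ of \eqref{eq:split} lies in $C^1([0,T],X^{m-1})$, and hence in
the space \eqref{eq:class}.

\begin{Lem}\label{lem:equivalence}
Let $u\in C(X^m)$ and $\Div u(0)=0$. Then $u$ is a solution of the Euler equation if and only if it satisfies
\eqref{eq:split}.
\end{Lem}

\begin{proof}
Put $Q:=\tr(\dd u\,\dd u)$, so that \eqref{eq:split} reads $u_t+u\cdot\nabla u=\Gamma Q$. By \eqref{eq:inclusions} we have
$\dd u\in C(V^{m-1}_{3/4})$. Hence $Q\in C(V^{m-1}_{3/2})$, and $\Gamma Q\in C(V^m_{1/2})$ tends to zero at infinity.
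We use \eqref{eq:divcurl} and the identity
\[
\Div(u\cdot\nabla u)=Q+u\cdot\nabla\Div u.
\]
If $u$ solves the Euler equation, then $\nabla{\rm p}+\Gamma Q$ has no divergence and no curl. It is therefore harmonic,
and it vanishes because it tends to zero at infinity. This is \eqref{eq:split}.

Conversely, \eqref{eq:split} implies $(\Div u)_t+u\cdot\nabla\Div u=0$, so $\Div u=0$ by \eqref{eq:characteristics}.
The bounded, curl free field $-\Gamma Q$ is the gradient of
${\rm p}(t,x):=-\int_0^1x\cdot(\Gamma Q)(t,\lambda x)\,\dd\lambda$, and this pressure has the required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorem \ref{th:main} and Proposition \ref{prop:integrals}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:equivalence} and the continuity of \eqref{eq:field}, it suffices to prove existence, uniqueness and
continuous dependence for \eqref{eq:split} in $C(X^m)$.

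Let $\mathcal M$ be the closed ball of radius $8\rho$ about zero in $C(X^m)$, and let $T:=c/\rho$. The small constant $c>0$,
like the constants $C$ below, does not depend on $\rho$. For $w\in X^m$ with $\|w\|_m<\rho$, and for $u\in\mathcal M$,
define $v=\Phi(w,u)\in C(X^m)$ by the linear equations
\[
\bar v_t=\overline{B(u,u)},\qquad\tilde v_t+u\cdot\nabla\tilde v=\widetilde{B(u,u)},\qquad v(0)=w.
\]
By Proposition \ref{prop:B}, the right sides lie in $C(E)$ and $C(V^m_\nu)$. The first equation is solved by
integration. The second is solved by Proposition \ref{prop:transport}$(a)$, which applies for small $c$ because of
\eqref{eq:inclusions}. The fixed points of $\Phi(w,\cdot)$ are exactly the solutions of \eqref{eq:split} in $\mathcal M$
with initial value $w$. For small $c$ we have
\[
\|v\|_m\le4\rho+CT\rho^2\le8\rho,
\]
so $\Phi(w,\cdot)$ maps $\mathcal M$ into itself.

Let $w_n$ converge in $X^m$, $\|w_n\|_m<\rho$, and let $u_n\in\mathcal M$. Proposition \ref{prop:B} gives
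$\osc_s\big(B(u_n,u_n)\big)\le C\rho\osc_s(u_n)$. Using this in the first equation directly, and in the second through
Proposition \ref{prop:transport}$(b)$, we obtain for small $c$
\begin{equation}\label{eq:contraction}
\osc_s\big(\Phi(w_n,u_n)\big)\le CT\rho\,\osc_s(u_n)\le\tfrac12\osc_s(u_n).
\end{equation}
This holds for $s=m-1$, and for $s=m$ once $\osc_{m-1}(u_n)=0$. Applying \eqref{eq:contraction} first with $s=m-1$ and
then with $s=m$, we conclude:
\begin{itemize}
\item[$(*)$] {\em If $\Phi(w_n,u_n)=u_{n+1}$ for all $n$, or $\Phi(w_n,u_n)=u_n$ for all $n$, then $u_n$ converges in
$C(X^m)$.}
\end{itemize}
All three assertions follow from $(*)$.

\smallskip

{\em Existence.} Put $u_1:=0$ and $u_{n+1}:=\Phi(w,u_n)$. By $(*)$ the iterates converge to some $u\in\mathcal M$.
Passing to the limit in $\partial_tu_{n+1}+u_n\cdot\nabla\tilde u_{n+1}=B(u_n,u_n)$, we see that $u$ satisfies
\eqref{eq:split} with $u(0)=w$.

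\smallskip

{\em Uniqueness.} Let $u,u'\in C(X^m)$ be solutions with the same initial value. Use the construction above with a radius
$\rho'\ge\rho$ that exceeds both of their norms. By $(*)$, the sequence $u,u',u,u',\dots$ converges on $[0,c/\rho']$,
so $u=u'$ there. Finitely many steps of this length cover $[0,T]$.

\smallskip

{\em Continuous dependence.} Let $w_n\to w$ in the open ball of radius $\rho$, and let $u_n,u\in\mathcal M$ be the
corresponding solutions. The data $w_1,w,w_2,w,\dots$ converge, so by $(*)$ the solutions $u_1,u,u_2,u,\dots$ converge
as well. Hence $u_n\to u$ in $C(X^m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:integrals}]
Since $\bar u_t=\overline{B(u,u)}$, the derivative $\partial_ta_k^k$ is the coefficient of $e_k^k$ in $B(u,u)$.
In \eqref{eq:B} and \eqref{eq:products}, the terms $b_ie_n^i$ have $i<n$, and the terms $\chi\,\partial^\alpha K$ produced by
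Lemma \ref{lem:remainder} have positive order and no logarithm. So $e_k^k$ arises only from Lemma \ref{lem:term}, with the
coefficient $h_k/k!$ in \eqref{eq:z1}. This coefficient vanishes for $k\le d-2$. For $k\ge d-1$, note that the sum
\eqref{eq:multipole} is harmonic, and hence so is its homogeneous part $h_kr^{-k}$. This means that
$-\Delta_{\rm S}h_k=k(k+2-d)h_k$ on the sphere, so the components of $h_k$ are spherical harmonics of degree $k+2-d$.
It remains to integrate in $t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Properties of weighted Sobolev spaces}\label{sec:appendix}
We use three classical facts about a ball or a spherical shell $\Omega\subseteq\R^d$, for integer orders and
$1<p<\infty$.
\begin{itemize}
\item[(i)] If $s>d/p$, then $H^s(\Omega)$ embeds in $C^0(\overline\Omega)$.
\item[(ii)] Multiplication $H^{s_1}(\Omega)\times H^{s_2}(\Omega)\to H^s(\Omega)$ is bounded if
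\begin{equation}\label{eq:exponents}
0\le s\le\min\{s_1,s_2\},\qquad s<s_1+s_2-d/p.
\end{equation}
This follows from the Sobolev and H\"older inequalities (see also \cite{BH}). In the same way, $H^s(\s)$ is an algebra for
$s>(d-1)/p$.
\item[(iii)] If $s\ge1$ and $\Omega'$ is an open neighborhood of $\overline\Omega$, then smooth vector fields satisfy
\[
\|f\|_{H^s(\Omega)}\le C\big(\|f\|_{L^p(\Omega')}+\|\Div f\|_{H^{s-1}(\Omega')}+\|\curl f\|_{H^{s-1}(\Omega')}\big).
\]
This follows by applying the Calder\'on--Zygmund inequality
$\|\dd f\|_{L^p}\le C(\|\Div f\|_{L^p}+\|\curl f\|_{L^p})$, $f\in C_c^\infty$, to cut-offs of the derivatives of $f$.
That inequality expresses the $L^p$-boundedness of the Riesz transforms \cite[Chapters II, III]{Stein}.
\end{itemize}

\begin{Lem}\label{lem:weighted}
The spaces $V^s_\delta$ have the following properties.
\begin{itemize}
\item[$(a)$] $C_c^\infty$ is dense in $V^s_\delta$. The inclusions $V^s_\delta\subseteq V^{s'}_{\delta'}$, for $s'\le s$ and
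$\delta'\le\delta$, and the derivatives $\partial_i:V^{s+1}_\delta\to V^s_{\delta+1}$ are bounded.
\item[$(b)$] If $s>d/p$, then every $f\in V^s_\delta$ is continuous, and $|f(x)|\le C\|f\|_{s,\delta}\,\x^{-\delta}$.
\item[$(c)$] Under \eqref{eq:exponents}, multiplication
$V^{s_1}_{\delta_1}\times V^{s_2}_{\delta_2}\to V^s_{\delta_1+\delta_2}$ is bounded.
\item[$(d)$] For $s\ge1$ and every smooth vector field $f$,
\[
\|f\|_{s,\delta}\le C\big(\|f\|_{0,\delta}+\|\Div f\|_{s-1,\delta+1}+\|\curl f\|_{s-1,\delta+1}\big).
\]
\item[$(e)$] If $\delta<k$, then $a\mapsto a\,e_k^j$ is a bounded map $H^s(\s)\to V^s_\delta$.
\end{itemize}
\end{Lem}

\begin{proof}
Density follows by cutting off with $1-\chi(r/R)$, $R\to\infty$, and mollifying. The rest of $(a)$ is immediate.
Let $\Omega:=\{1<r<4\}$. By a change of variables, $\|f\|_{s,\delta}$ is equivalent to the $\ell^p$-norm of the sequence
\[
\|f\|_{H^s(\{r<2\})},\qquad2^{i\delta}\,\|f(2^i\,\cdot)\|_{H^s(\Omega)}\quad(i=0,1,2,\dots).
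\]
The same is true with the larger sets $\{r<4\}$ and $\{1/2<r<8\}$. Now $(b)$, $(c)$ and $(d)$ follow by applying
(i), (ii) and (iii) to each member of this sequence; for $(c)$ we use $\ell^p\cdot\ell^p\subseteq\ell^p$.
For $f=a\,e_k^j$, the $i$-th member is at most $C\,2^{i(\delta-k)}(1+i)^j\|a\|_{H^s(\s)}$, which proves $(e)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
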